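\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\Sort}{\textnormal{\textsc{Sort}}}
\newcommand{\E}{\mathbb{E}}

\title{Building DAG Covers with Quicksort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{DAG cover} of a directed graph is a family of DAGs on the same vertices such that no member shortens a distance and every distance is approximated by some member. Assadi, Hoppenworth, and Wein showed that $O(\log n)$ DAGs with $O((m+n)\log^3 n)$ additional edges suffice for distortion $O(\log^3 n\log\log n)$, and that they can be found in near-linear time. Their proof and Filtser's later improvement both rest on directed low-diameter decompositions.

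We give a short proof from first principles, with distortion $O(\log^2 n)$. The vertices are ordered by a variant of quicksort, which splits a set by the in-ball and out-ball of a uniformly random pivot. One potential argument shows that each vertex lies in $O(\log n)$ balls in expectation, over all distance scales together. This bounds both the distortion and the running time.
\end{abstract}

\section{Introduction}

Distances in an undirected graph can be approximated by a few trees: a probabilistic tree embedding~\cite{Bar96,FRT04}, sampled $O(\log n)$ times, gives a \emph{tree cover} with logarithmic distortion. Assadi, Hoppenworth, and Wein~\cite{AHW25} introduced a directed counterpart. It uses DAGs in place of trees, and lets them contain a limited number of edges from outside the graph.

\begin{definition}[DAG cover~\cite{AHW25}]
An \emph{$\alpha$-distance-preserving DAG cover} of a weighted directed graph $G=(V,E,w)$ is a family $D_1,\dots,D_g$ of weighted DAGs on $V$ such that, for all $s,t\in V$,
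\[
\dist_G(s,t)\le \min_j \dist_{D_j}(s,t)\le \alpha\cdot\dist_G(s,t).
\]
We call $\alpha$ the \emph{distortion}, and the members of $\bigcup_j E(D_j)\setminus E$ the \emph{additional edges}.
\end{definition}

The main upper bound of~\cite{AHW25}, their Theorem~1.5, concerns graphs with polynomially bounded positive integer weights. It gives a cover with $O(\log n)$ DAGs, $O((m+n)\log^3 n)$ additional edges, and distortion $O(\log^3 n\log\log n)$, computed with high probability in $\tilde O(m)$ time.

\paragraph{Known proofs.}
The proof in~\cite{AHW25} has three layers. The first is a directed \emph{low-diameter decomposition} (LDD), imported from~\cite{BFHL25}. The second applies the LDD at every distance scale and extracts a vertex order from the results. The third turns this order into two DAGs. Filtser~\cite{Fil25} gave a much simpler analysis of the third layer, which yields distortion $\tilde O(\log^2 n)$ for the same construction. By also analyzing the inside of the LDD across all scales, he reached $O(\log n\log\log n)$.

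In either proof, much of the work lies in the LDD. The near-linear time constructions of~\cite{BNW22,BCF23,BFHL25,Li25} estimate the sizes of balls, so as to recurse only on small ones, and treat vertices with large balls separately. The last two also run in $\Theta(\log\log n)$ phases.

\subsubsection*{Our Results.}

We replace the first two layers by one three-line recursion that never compares or estimates ball sizes.

\begin{theorem}\label{thm:main}
Let $G$ be a directed graph with $n$ vertices, $m$ edges, and positive integer weights bounded by a polynomial in $n$. Then $G$ has an $O(\log^2 n)$-distance-preserving DAG cover with $O(\log n)$ DAGs and $O((m+n)\log^3 n)$ additional edges. A randomized algorithm finds such a cover with high probability in $O((m+n)\log^3 n)$ time.
\end{theorem}

Isolated vertices can be set aside, so the time is $\tilde O(m)$. Hence Theorem~\ref{thm:main} implies Theorem~1.5 of~\cite{AHW25} in full, with smaller distortion. It does not match Filtser's $O(\log n\log\log n)$; the contribution is the proof. The only outside tools are Dijkstra's algorithm and the linear-time computation of strongly connected components (SCCs).

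\paragraph{Additional Related Work.}
With infinite radii, our four-way split is the one in the divide-and-conquer SCC algorithm of Coppersmith, Fleischer, Hendrickson, and P{\i}nar~\cite{CFHP05}. Fineman~\cite{Fin18} analyzed such pivots by an antisymmetry argument: a random ancestor of a vertex eliminates half of its ancestors in expectation. Pivots with random bounded radii appear there and in the hopsets of~\cite{CFR20}. Exponential radii are standard~\cite{Bar96,BNW22}, and a recursion that progresses in either size or diameter appears in~\cite{BCF23}. What we add is a weighted form of the antisymmetry argument that works across distance scales (Lemma~\ref{lem:visits}), and the observation that it makes a separate LDD unnecessary.

We claim no novelty for the third layer. Our two DAGs are essentially those of~\cite{AHW25}, and Lemma~\ref{lem:path} is in the spirit of Filtser's analysis through laminar topological orders~\cite{Fil25}. Variants of the problem that allow extra vertices are studied in~\cite{BCC26,HJS26}.

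\section{Technical Overview}

We compute a random vertex order in which certain intervals, called clusters, have small diameter. A path that only uses forward edges already lies in a DAG. When a path uses a backward edge, we jump over a cluster containing that edge, and pay about the diameter of the cluster. So we want the expected payment for an edge $e$ to be $O(\log^2 n)\cdot w(e)$.

To order a set of diameter less than $2^i$, we grow an in-ball and an out-ball of radius roughly $2^i/\log n$ around a random pivot. The in-ball goes to the left and the out-ball to the right. Their intersection has diameter less than $2^{i-1}$ and becomes a cluster. Because the radius is exponentially distributed, a ball that reaches an edge $e$ turns it backward with probability $O(\log n)\cdot w(e)/2^i$. Each such ball therefore costs $O(\log n)\cdot w(e)$ in expectation, whatever the scale.

It remains to count the balls that reach a vertex $u$. The splits may be very unbalanced, so we do not track the size of the set containing $u$. We track the total weight of its vertices, where a vertex is weighted by the probability that its out-ball would reach $u$. Suppose the out-ball of a pivot $p$ reaches $u$. Either $u$ drops to the next scale, or every vertex $q$ that stays with $u$ satisfies $\dist(p,q)<\dist(q,p)$. This relation is antisymmetric, so on average it holds for at most half of the weight. Thus $u$ is reached only $O(\log n)$ times in expectation.

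\section{Notation}

Fix $G=(V,E,w)$ with $n\ge2$ and weights in $\{1,\dots,W\}$, where $W=n^{O(1)}$. For $S\subseteq V$, we write $\dist_S$ for distance in the induced subgraph $G[S]$. The \emph{diameter} of $S$ is $\max_{x,y\in S}\dist_G(x,y)$. If $f$ is a function on vertices or edges, then $f(X)$ denotes its sum over a set or path $X$.

Given a total order $\prec$ on $V$, an edge $(u,v)$ is \emph{forward} if $u\prec v$ and \emph{backward} if $v\prec u$. The ends of an interval $C$ of $\prec$ are $\first(C)$ and $\last(C)$. We use the parameters
\[
L=\lceil\log_2(nW)\rceil,\qquad K=4\ln(4nL),\qquad T=2(L+\ln n),
\]
all of which are $O(\log n)$, and the rates $\lambda_i=K/2^i$.

\section{An upper bound by random pivoting}

This section proves Theorem~\ref{thm:main}.

\subsection{Construction of the DAG Cover}

\paragraph{Construction of the order.}
The procedure $\Sort(S,i)$ outputs the vertices of $S$. If $S=\emptyset$ or $i=0$, it outputs them in any order. Otherwise it performs the following \emph{step of level $i$}.
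\begin{enumerate}
\item Pick a uniformly random pivot $p\in S$ and an independent radius $r$ with $\Pr[r\ge x]=e^{-\lambda_i x}$ for $x\ge0$.
\item Let $B^+=\{v\in S:\dist_S(p,v)\le r\}$ and $B^-=\{v\in S:\dist_S(v,p)\le r\}$.
\item Call, in this order,
\[
\Sort(B^-\setminus B^+,\,i),\quad \Sort(B^-\cap B^+,\,i-1),\quad \Sort(S\setminus(B^-\cup B^+),\,i),\quad \Sort(B^+\setminus B^-,\,i).
\]
\end{enumerate}
A \emph{run} calls $\Sort(S,L)$ on each SCC $S$ of $G$, in topological order. Let $\prec$ be the order in which it outputs the vertices. The run \emph{fails} if some step of level $i$ has $2r\ge 2^{i-1}$.

The SCCs are the \emph{clusters of level $L$}. The set $B^-\cap B^+$ of a step of level $i$ is a \emph{cluster of level $i-1$}. A cluster $C$ of level $i$ carries the label $\Delta(C)=2^i-1$. The same set may be a cluster at several levels.

\begin{claim}\label{clm:basic}
The following hold.
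\begin{enumerate}
\item A run has at most $nL$ steps, and it fails with probability at most $1/4$.
\item For each $i\in\{0,\dots,L\}$, the clusters of level $i$ partition $V$ into intervals of $\prec$, and the set $S$ of any step of level $i$ lies in one of them. Any two clusters are nested or disjoint.
\item If the run does not fail, every cluster $C$ has diameter at most $\Delta(C)$. In particular, the clusters of level $0$ are singletons.
\end{enumerate}
\end{claim}
\begin{proof}
(1) The pivot lies in both balls and so drops a level. Hence each vertex is a pivot at most once per level. Each step causes failure with probability $e^{-K/4}=1/(4nL)$, and we take a union bound.

(2) The calls containing a given vertex form a nested chain, whose level descends from $L$ to $0$ one unit at a time. The first call of level $i$ in this chain is on the unique cluster of level $i$ containing the vertex. The vertices of any call are output consecutively.

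(3) An SCC has diameter at most $(n-1)W<2^L$. In a step of level $i$, any two vertices of $B^-\cap B^+$ are joined through $p$ by a walk of length at most $2r<2^{i-1}$. Distances are integers.
\end{proof}

\paragraph{Construction of DAGs $D_1$ and $D_2$.}
Given a run that does not fail, create two kinds of edges.
\begin{itemize}
\item \emph{Inner edges.} For each cluster $C$, join its median vertex to every other vertex of $C$ in both directions, and repeat recursively on the two intervals on either side of the median. All these edges have weight $\Delta(C)$.
\item \emph{Links.} For each $(u,v)\in E$ and each pair of clusters $A\ni u$ and $A'\ni v$, create the edge $(\last(A),\first(A'))$ with weight $\Delta(A)+w(u,v)+\Delta(A')$.
\end{itemize}
Put the forward edges in $D_1$ and the backward edges in $D_2$, keeping the lightest of any parallel edges. Both graphs are acyclic by definition.

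\begin{claim}\label{clm:dags}
Neither $D_1$ nor $D_2$ shortens a distance of $G$. If $x\preceq y$ lie in a cluster $C$, then $\dist_{D_1}(x,y)$ and $\dist_{D_2}(y,x)$ are at most $2\Delta(C)$.
\end{claim}
\begin{proof}
By Claim~\ref{clm:basic}(3) and the triangle inequality, every edge created weighs at least the distance in $G$ from its tail to its head. For the second statement, $x$ and $y$ stay in the same interval of the median recursion until it picks a median $h$ with $x\preceq h\preceq y$. Going through $h$ takes at most two inner edges in each direction.
\end{proof}

\paragraph{Construction of the cover.}
Perform $\Theta(\log n)$ independent runs. Abandon a run if it fails or takes more than $4\tau$ time, where $\tau=O((m+n)\log^2 n)$ is the bound on its expected time from Section~\ref{sec:time}. The cover consists of the DAGs $D_1,D_2$ of all remaining runs.

\subsection{Counting the Balls that Contain a Vertex}

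In the analysis we let every run finish, even if it would be abandoned. Probabilities and expectations for a single step are conditioned on all earlier steps. Since there are at most $nL$ steps, such bounds can be summed over the run.

\begin{lemma}\label{lem:visits}
For every vertex $u$, the expected number of steps with $u\in B^+$ is at most $T$. The same holds for $B^-$.
\end{lemma}
\begin{proof}
We treat $B^+$; the proof for $B^-$ is the same with all distances reversed. For a call $\Sort(S,i)$ with $u\in S$, define weights on $S$ and a potential by
\[
\omega(q)=e^{-\lambda_i\dist_S(q,u)},\qquad \Psi(S,i)=i+\ln\omega(S).
\]
Since $\omega(u)=1$ and no weight exceeds $1$, we have $0\le\Psi\le L+\ln n$. Let $\mu=\omega/\omega(S)$, a probability distribution on $S$.

Consider a step on $(S,i)$. Let $(S',i')$ be the recursive call that receives $u$, and let $\delta=\Psi(S,i)-\Psi(S',i')$. No weight grows in passing to $(S',i')$, because $\dist_{S'}\ge\dist_S$ and $\lambda_{i'}\ge\lambda_i$. Therefore
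\begin{equation}\label{eq:drop}
\delta\ \ge\ (i-i')-\ln\mu(S')\ \ge\ (i-i')+1-\mu(S')\ \ge\ 0.
\end{equation}

Suppose that $u\in B^+$, and let $F(p)=\{q\in S:\dist_S(p,q)<\dist_S(q,p)\}$. If $u\in B^-$, then $i'=i-1$. If not, then $S'=B^+\setminus B^-\subseteq F(p)$. In both cases \eqref{eq:drop} gives $\delta\ge1-\mu(F(p))$.

The probability that $p=q$ and $u\in B^+$ is $\omega(q)/|S|$. So, conditioned on $u\in B^+$, the pivot has distribution $\mu$. For independent $p,q\sim\mu$, symmetry gives $\Pr[\dist_S(p,q)<\dist_S(q,p)]\le1/2$. Hence $\E[\mu(F(p))\mid u\in B^+]\le1/2$. Since $\delta\ge0$ always,
\[
\E[\delta]\ \ge\ \tfrac12\Pr[u\in B^+].
\]
Now sum over the steps whose set contains $u$. The drops $\delta$ telescope to at most $L+\ln n=T/2$, and the lemma follows.
\end{proof}

\subsection{Size and Time Analysis}\label{sec:time}

\paragraph{Size Analysis.}
Each vertex lies in $L+1$ clusters, and a cluster $C$ has $O(|C|\log n)$ inner edges. So a run creates $O(nL\log n)$ inner edges and $m(L+1)^2$ links. This is $O((m+n)\log^2 n)$ edges, and they can be listed in time linear in their number.

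\paragraph{Running Time Analysis.}
As in quicksort, keep the vertices in one array, with each set $S$ occupying a segment and each vertex storing its position. Drawing a pivot and testing membership in $S$ then take constant time. Find the two balls by Dijkstra's algorithm in $G[S]$ and its reverse, stopped at radius $r$.\footnote{Only the geometric random variable $\lfloor 2r\rfloor$ matters. We make the usual assumption that it can be sampled in $O(\log n)$ time.} Swap the first two sets of line~3 to the left end of the segment, and the fourth to the right end. The third set is what remains, and it is never scanned.

A step thus takes $O(\log n)\cdot\sum_{v\in B^+\cup B^-}(1+\deg_G v)$ time. By Lemma~\ref{lem:visits}, the expected time of a run is at most some $\tau=O((m+n)\,T\log n)=O((m+n)\log^2 n)$.

\subsection{Distortion Analysis}

A step \emph{reverses} an edge $e=(u,v)$ if $u,v\in S$ and $v$ goes to an earlier recursive call than $u$. This happens at most once per edge. The \emph{cost} $c(e)$ is $2^i$ if a step of level $i$ reverses $e$, and $0$ if no step does.

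\begin{lemma}\label{lem:cost}
Every edge $e=(u,v)$ satisfies $\E[c(e)]\le 2KT\cdot w(e)$.
\end{lemma}
\begin{proof}
Consider a step of level $i$ with $u,v\in S$. In the order of line~3, entering $B^+$ and leaving $B^-$ both lead to later sets. So $e$ is reversed only if it leaves $B^+$ or enters $B^-$.

Fix the pivot, and let $a=\dist_S(p,u)$. If $e$ leaves $B^+$, then $a\le r<a+w(e)$. This has probability
\[
e^{-\lambda_i a}\bigl(1-e^{-\lambda_i w(e)}\bigr)\ \le\ \lambda_i w(e)\cdot\Pr[u\in B^+\mid p].
\]
Likewise, $e$ enters $B^-$ with probability at most $\lambda_i w(e)\cdot\Pr[v\in B^-\mid p]$. Since $2^i\lambda_i=K$, the step contributes at most $Kw(e)\bigl(\Pr[u\in B^+]+\Pr[v\in B^-]\bigr)$ to the expected cost. Sum over the steps and apply Lemma~\ref{lem:visits}.
\end{proof}

\begin{lemma}\label{lem:path}
If the run does not fail, then for every path $\pi$ from $s$ to $t$ in $G$,
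\[
\min\{\dist_{D_1}(s,t),\dist_{D_2}(s,t)\}\ \le\ w(\pi)+4c(\pi).
\]
\end{lemma}
\begin{proof}
The endpoints of a backward edge $e$ start in the same SCC and end in different clusters of level $0$. The step that separates them reverses $e$. By Claim~\ref{clm:basic}(2), both endpoints therefore lie in a cluster $C$ with $\Delta(C)\le c(e)$. Mark one such cluster for each backward edge of $\pi$. Also mark all clusters of level $0$, whose labels are $0$.

Call the inclusion-maximal marked clusters \emph{blocks}, keeping one copy of any repeated set. The blocks partition $V$ into intervals, and their labels sum to at most $c(\pi)$. Every edge of $\pi$ between two blocks is forward. So $\pi$ passes through distinct blocks $A_1,\dots,A_k$ from left to right.

If $k=1$, Claim~\ref{clm:dags} gives the bound $2\Delta(A_1)\le2c(\pi)$. Otherwise, follow the route
\[
s\leadsto\last(A_1)\to\first(A_2)\leadsto\last(A_2)\to\cdots\to\first(A_k)\leadsto t
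\]
in $D_1$. The part inside $A_j$ has length at most $2\Delta(A_j)$ by Claim~\ref{clm:dags}. The arrow from $A_j$ to $A_{j+1}$ is the link created by the edge $e_j$ of $\pi$ between these blocks, and its weight is $\Delta(A_j)+w(e_j)+\Delta(A_{j+1})$. The total is at most $w(\pi)+4\sum_j\Delta(A_j)\le w(\pi)+4c(\pi)$.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a constant $\gamma>0$ and use $R=\lceil4(\gamma+2)\ln n\rceil$ runs. The cover has at most $2R$ DAGs, and none of them shortens a distance (Claim~\ref{clm:dags}). By Section~\ref{sec:time}, its number of edges and its construction time are always $O((m+n)\log^3 n)$.

Let $s\ne t$ be vertices such that $s$ reaches $t$, and fix a shortest path $\pi$ from $s$ to $t$. A run fails with probability at most $1/4$. By Markov's inequality, it exceeds time $4\tau$ with probability at most $1/4$. By Markov's inequality and Lemma~\ref{lem:cost}, it has $c(\pi)>8KT\cdot w(\pi)$ with probability at most $1/4$. So with probability at least $1/4$ none of these happens. In that case the run is kept, and by Lemma~\ref{lem:path} one of its DAGs $D$ satisfies
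\[
\dist_D(s,t)\ \le\ (1+32KT)\cdot\dist_G(s,t)\ =\ O(\log^2 n)\cdot\dist_G(s,t).
\]
The probability that no run achieves this is at most $(3/4)^R\le n^{-\gamma-2}$. By a union bound, all pairs are covered with probability at least $1-n^{-\gamma}$. In particular, such a cover exists.
\end{proof}

\section{Open Problems}

The distortion above is a product of two logarithms: $K$ comes from the tail of the radius, and $T$ from the number of balls containing a vertex. Filtser's bound shows that they need not multiply. Can the rates $\lambda_i$ be chosen adaptively so that random pivoting reaches $O(\log n\log\log n)$, or even $O(\log n)$, with a comparably short proof?

\end{document}
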